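\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{exams}[theo]{Examples}

\newcommand\Alg{\operatorname{\bf Alg}}
\newcommand\Pos{\operatorname{\bf Pos}}
\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Met{\operatorname{\bf Met}}
\newcommand\id{\operatorname{id}}
\newcommand\ca{\mathcal{A}}
\newcommand\cd{\mathcal{D}}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\cv{\mathcal{V}}
\newcommand\eps{\varepsilon}


\begin{document}
\title{Equational theories with the Birkhoff property}
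\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y proved a Birkhoff theorem for enriched equational theories under three hypotheses: the theory is discrete, the base is strongly connected, and the forgetful functor preserves $\mu$-directed colimits of injections. We replace them by necessary and sufficient conditions. For an arbitrary accessible monad on a locally presentable category, Birkhoff's theorem holds in all expansions by operations of discrete arities if and only if the monad is weakly discrete, noetherian and essentially $\mu$-ary. For a single theory satisfying the first and the third of Rosick\'y's hypotheses, it holds if and only if the theory is noetherian. The noetherian condition also characterizes Kawase's filtered colimit elimination. Weakly discrete enriched theories are discrete over posets, but need not be so over metric spaces.
\end{abstract}
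\maketitle

\section{Introduction}
Birkhoff's theorem \cite{Bi} identifies equational classes of algebras with classes closed under products, subalgebras and quotients. Mardare, Panangaden and Plotkin \cite{MPP} carried it over to metric spaces, and Milius and Urbat \cite{MU} gave their result a categorical form. Rosick\'y \cite{R} extended it to enriched theories over a symmetric monoidal closed category $\cv$. By \cite[Theorem 5.15]{R}, the classes closed under products, subalgebras and $\mu$-pure quotients are those given by equations with $\mu$-generated arities, provided that
\begin{enumerate}
\item[(a)] the theory is discrete, i.e., its monad preserves surjections,
\item[(b)] $\cv$ is strongly connected, i.e., each non-initial object receives a morphism from each object, and
\item[(c)] the forgetful functor preserves $\mu$-directed colimits of injections.
\end{enumerate}
Under (a) alone, coproducts of $\mu$-generated objects suffice as arities \cite[Theorem 5.11]{R}. Later papers gave other sufficient conditions. Jurka, Milius and Urbat \cite{JMU} proved a theorem of the latter kind over relational structures. Rosick\'y and Tendas \cite{RT} treated split quotients and unbounded arities, for languages whose categories of structures have all strong epimorphisms regular. The work closest to ours is that of Kawase \cite{K1,K2}. He showed that closure under filtered colimits is redundant in his version of Birkhoff's theorem whenever the base satisfies an ascending chain condition. He also proved a partial converse, which concerns chains of finitely presentable objects.

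We find the exact forms of (a), (b) and (c). A monad satisfying them is called, respectively, \emph{weakly discrete}, \emph{noetherian} and \emph{essentially $\mu$-ary}. Our main result, Theorem \ref{main}, says that these three conditions hold if and only if Birkhoff's theorem holds for every expansion of the monad by operations of discrete arities. Nothing but accessibility is assumed about the monad, and the three conditions are independent. For a single theory satisfying (a) and (c), the conclusion of \cite[Theorem 5.15]{R} holds if and only if the theory is noetherian (\ref{single}). The same condition is necessary and sufficient for filtered colimit elimination, both for a single monad and for all monads on a given base (\ref{elim}). For a base, it is strictly weaker than Kawase's condition, even when the latter is restricted to finitely presentable objects. We also determine the bases over which (a) is superfluous (\ref{bases}), and we show that Birkhoff's theorem characterizes discrete theories over posets (\ref{pos}).

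The operations added in an expansion are not required to be enriched. For instance, over metric spaces they need not be nonexpanding, as in \cite{MSV,JMU}. We do not determine the exact conditions when only enriched expansions are allowed. Expansions cannot be omitted from the main theorem altogether, see \ref{last}(2).

\section{Background on Birkhoff subcategories}
The closure properties and the satisfaction of equations considered in \cite{R} only refer to the underlying ordinary monad of an enriched theory. We therefore work with ordinary monads. Our reference for locally presentable categories is \cite{AR}.

\begin{assume}\label{ass}
We fix a locally presentable category $\ck$, an accessible monad $T$ on $\ck$, a regular cardinal $\kappa$ and two sets $\ca$ and $\cd$ of objects of $\ck$ such that
\begin{enumerate}
\item $\ca$ is a strong generator, and
\item $\cd$ contains the initial object $0$, and each coproduct of less than $\kappa$ objects of $\ca$ is the codomain of an epimorphism with domain in $\cd$.
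\end{enumerate}
\end{assume}

Objects of $\ca$ are called \emph{arities} and objects of $\cd$ \emph{discrete arities}. Note that $\cd$ is a generator. A \emph{context} is a coproduct of arities, which are called its \emph{clusters} (cf. \cite{MU}). It is \emph{small} if it has less than $\kappa$ clusters. For any coproduct $X=\coprod_{i\in M}X_i$ and $N\subseteq M$, we put $X_N=\coprod_{i\in N}X_i$.

The category $\Alg(T)$ of $T$-algebras is locally presentable. We denote its forgetful functor by $U$ and the left adjoint by $F$, and we do not write $U$ on morphisms.

\begin{exams}\label{settings}
(1) The \emph{enriched setting} is that of \cite[Theorem 5.11]{R}, without discreteness. Here $\cv$ is locally $\lambda$-presentable as a symmetric monoidal closed category with unit $I$, and $T$ underlies the monad of a $\lambda$-ary $\cv$-theory. A morphism $f$ is a surjection if $\cv_0(I,f)$ is onto. Surjections are assumed to be the left class of a proper factorization system, whose right class consists of injections. Moreover, $\mu\leq\lambda$ is a regular cardinal with the following properties. The colimit cocone of a $\mu$-directed diagram of injections consists of injections, and each cocone of injections induces an injection from the colimit. Each object is such a colimit of objects from a fixed set of $\mu$-generated objects, i.e., of objects whose hom-functors preserve these colimits.

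We take $\ck=\cv_0$, $\kappa=\mu$, a representative set $\ca$ of $\mu$-generated objects and $\cd=\{n\cdot I\mid n<\mu\}$. Small contexts are just $\mu$-generated objects (see \cite[Lemma 2.13]{DR}). To check \ref{ass}(2), let $X$ be $\mu$-generated. The images of the morphisms $n\cdot I\to X$, $n<\mu$, form a $\mu$-directed diagram of injections. The morphism from its colimit to $X$ is both an injection and a surjection, hence invertible. Thus $\id_X$ factorizes through one of these images.

A theory is discrete iff $T$ preserves surjections \cite[Theorem 4.5]{R}. In that case, the factorization system lifts to $\Alg(T)$ and strong epimorphisms of algebras are surjections \cite[5.2]{R}. The main examples are $\Pos$ and $\Met$ (with the distance $\infty$ allowed), where one can take $\mu=\omega$.

(2) In the \emph{presentable setting}, $\ck$ is locally $\kappa$-presentable, $\ca=\cd$ is a representative set of $\kappa$-presentable objects, and $T$ is $\kappa$-ary, i.e., preserves $\kappa$-filtered colimits. These monads correspond to the relative algebraic theories of \cite{K1,K2}.
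\end{exams}

A \emph{term} in a context $X$ is a morphism $t:S\to TX$. Its \emph{value} $t[h]:S\to UA$ at an \emph{assignment} $h:X\to UA$ is its composite with the homomorphism $FX\to A$ extending $h$. We use the same letter for an assignment and its extension. An \emph{equation} $p=q$ in the context $X$ is a pair of terms $p,q:S\to TX$. It \emph{holds} in $A$ if $p[h]=q[h]$ for all $h:X\to UA$. Since $\ca$ and $\cd$ are generators, an equation is equivalent to a set of equations in the same context with $S\in\ca$, and also to such a set with $S\in\cd$.

A homomorphism $f:A\to B$ is \emph{pure} if each $G\to UB$ with $G\in\ca$ factorizes through $f$ (cf. \cite{AR1}). It is \emph{surjective} if the same holds with $\cd$ in place of $\ca$. The \emph{support} of an algebra $A$ is the set
$$
\sigma(A)=\{G\in\ca\mid \text{there is a morphism } G\to UA\}.
$$
Thus a context has an assignment in $A$ iff all its clusters lie in $\sigma(A)$.

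\begin{lemma}\label{basic}
\begin{enumerate}
\item If there is a homomorphism $f:A\to B$ then $\sigma(A)\subseteq\sigma(B)$. Equality holds if $f$ is pure.
\item Pure monomorphisms are invertible, and pure homomorphisms are strong epimorphisms.
\item For each algebra $A$ there are a context $X_A$ and a pure homomorphism $\eps_A:FX_A\to A$.
\item If all clusters of a context $X$ lie in $\sigma(FX_N)$, then $FX_N\to FX$ is a split monomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. The first part of (2) holds because $\ca$ is a strong generator and $U$ reflects isomorphisms. A pure homomorphism is an epimorphism, and if $mg$ is pure then so is $m$. Hence pure homomorphisms are extremal, and thus strong, epimorphisms. In (3), take one cluster $G$ for each morphism $G\to UA$ with $G\in\ca$. In (4), a retraction is obtained by sending the remaining clusters to $TX_N$ arbitrarily.
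\end{proof}

A \emph{Birkhoff subcategory} of $\Alg(T)$ is a full replete subcategory closed under products, subalgebras (given by monomorphisms) and pure quotients. Assignments lift along pure homomorphisms, cluster by cluster. Hence any class of equations gives a Birkhoff subcategory.

\begin{defi}
The monad $T$ has the \emph{clustered Birkhoff property} if each Birkhoff subcategory of $\Alg(T)$ is given by equations. It has the \emph{Birkhoff property} if each of them is given by equations in small contexts.
\end{defi}

In the enriched setting, our Birkhoff subcategories are the $\mu$-Birkhoff subcategories of \cite{R}. The two properties are then the conclusions of Theorems 5.11 and 5.15 of \cite{R}, respectively.

\section{Noetherian monads}
In order to cover inequations, quantitative equations and the closed subalgebras of \cite{K1}, we allow a general notion of subalgebra in this section. Let $(\ce,\cm)$ be a proper factorization system on $\Alg(T)$. We define \emph{$\cm$-Birkhoff subcategories} by only requiring closure under subalgebras from $\cm$. They are reflective, with reflections in $\ce$ (see \cite[Theorem 16.8]{AHS}). As in \cite{BH,MU}, an \emph{$\ce$-equation} in a context $X$ is a morphism $e:FX\to Q$ from $\ce$. It holds in $A$ if each homomorphism $FX\to A$ factorizes through $e$. An equation $p=q$ is equivalent to the $\ce$-equation given by the coequalizer of the corresponding pair $FS\rightrightarrows FX$.

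An algebra $A$ is \emph{$\cm$-trivial} if $A\to 1$ belongs to $\cm$. Any homomorphism out of such an algebra is a monomorphism. By \ref{basic}(2), the $\cm$-trivial algebras therefore form the least $\cm$-Birkhoff subcategory. We omit the prefix $\cm$ when $\cm$ consists of all monomorphisms. Thus $A$ is non-trivial iff some arity has two distinct morphisms to $UA$.

\begin{defi}\label{noeth}
The monad $T$ is \emph{$\cm$-noetherian} if, for each algebra $A$ which is not $\cm$-trivial, there is a small context $Z$ with $\sigma(FZ)=\sigma(A)$.
\end{defi}

If $\ck$ is strongly connected then every $T$ is noetherian. Indeed, an arity $G$ with two distinct morphisms to $UA$ is not initial, so $\sigma(FG)=\ca=\sigma(A)$.

The subcategory in the next proof generalizes the many-sorted example of \cite{ARV} which is recalled in \cite[5.17]{R}.

\begin{propo}\label{nec}
If $T$ is not $\cm$-noetherian, then some $\cm$-Birkhoff subcategory is neither given by $\ce$-equations in small contexts nor closed under $\kappa$-directed colimits. In particular, a monad with the Birkhoff property is noetherian.
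\end{propo}
\begin{proof}
Let $A$ violate \ref{noeth}. Let $\cl$ consist of the algebras $B$ which are $\cm$-trivial or satisfy $\sigma(A)\not\subseteq\sigma(B)$. Passing to a product, a subalgebra or a pure quotient does not enlarge supports. Hence $\cl$ is an $\cm$-Birkhoff subcategory, and $A\notin\cl$.

If a small context $Z$ has an assignment in $A$, then $\sigma(FZ)\subsetneq\sigma(A)$ and so $FZ\in\cl$. An $\ce$-equation $FZ\to Q$ valid in $\cl$ is then a split monomorphism, and it holds in $A$. If $Z$ has no assignment in $A$, each $\ce$-equation in the context $Z$ holds in $A$ vacuously. Thus $\cl$ is not given by $\ce$-equations in small contexts.

Finally, $FX_A$ is the $\kappa$-directed colimit of the free algebras on the small subcoproducts of $X_A$, and these lie in $\cl$. But $FX_A\notin\cl$ because $A$ is its pure quotient.
\end{proof}

For the converse we need the following condition.
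\begin{enumerate}
\item[(C)] If a $\kappa$-directed diagram in $\Alg(T)$ has a cocone of split monomorphisms, then the induced morphism from its colimit belongs to $\cm$.
\end{enumerate}

\begin{rem}\label{C}
(1) In the enriched setting, let $U$ preserve $\mu$-directed colimits of injections. Since split monomorphisms are injections, the induced morphism in (C) is an injection. So (C) holds whenever $\cm$ contains the injections.

(2) In the presentable setting, (C) holds for every $\cm$. Indeed, $\Alg(T)$ is locally $\kappa$-presentable, so $\kappa$-directed colimits commute with equalizers. A split monomorphism is the equalizer of its cokernel pair. Hence the same is true of the induced morphism, and regular monomorphisms belong to $\cm$.
\end{rem}

As in \cite[5.15]{R}, the next proof uses split monomorphisms between subcoproducts. They only have to split in $\Alg(T)$, and discreteness is not needed.

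\begin{theo}\label{quot}
Assume {\rm (C)}. Then each $\cm$-Birkhoff subcategory is given by $\ce$-equations in small contexts if and only if $T$ is $\cm$-noetherian.
\end{theo}
\begin{proof}
Necessity is \ref{nec}. Let $T$ be $\cm$-noetherian, and let $\cl$ be an $\cm$-Birkhoff subcategory with reflector $R$. Suppose that $A$ satisfies all $\ce$-equations in small contexts valid in $\cl$. We show that $A\in\cl$, and we may assume that $A$ is not $\cm$-trivial.

Write $X=X_A=\coprod_{i\in M}G_i$ and take a small context $Z$ with $\sigma(FZ)=\sigma(A)$. Each cluster of $Z$ occurs among the $G_i$. Hence there is $N_0\subseteq M$ with $|N_0|<\kappa$ and $\sigma(FX_{N_0})=\sigma(A)$. Let $N$ range over the sets with $N_0\subseteq N\subseteq M$ and $|N|<\kappa$. By \ref{basic}(4), the morphisms $FX_N\to FX$ are split monomorphisms, and thus so are the morphisms $RFX_N\to RFX$. By (C), the colimit $Q$ of the algebras $RFX_N$ in $\Alg(T)$ is an $\cm$-subalgebra of $RFX$. Hence $Q\in\cl$.

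The reflection $FX_N\to RFX_N$ is an $\ce$-equation valid in $\cl$. So the restriction of $\eps_A$ to $FX_N$ factorizes through it. These factorizations are unique, hence compatible, and they induce $k:Q\to A$. Since $FX$ is the colimit of the $FX_N$, the homomorphism $\eps_A$ factorizes through $k$. Thus $k$ is pure and $A\in\cl$.
\end{proof}

A proper factorization system $(\ce_0,\cm_0)$ on $\ck$ induces one on $\Alg(T)$ with $\cm=U^{-1}(\cm_0)$. A homomorphism is factorized through the intersection of all $\cm$-subalgebras through which it passes. When $\cm_0$ consists of closed monomorphisms, the following property is the \emph{filtered colimit elimination} of \cite{K1,K2}.

\begin{coro}\label{elim}
Consider the presentable setting.
\begin{enumerate}
\item Each $\cm$-Birkhoff subcategory of $\Alg(T)$ is closed under $\kappa$-filtered colimits if and only if $T$ is $\cm$-noetherian.
\item This holds for all $\kappa$-ary monads on $\ck$, with $\cm=U^{-1}(\cm_0)$, if and only if the identity monad is $\cm_0$-noetherian. Explicitly, whenever $V\to1$ is not in $\cm_0$, one of the $\kappa$-presentable objects having a morphism to $V$ receives a morphism from each of the others.
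\end{enumerate}
\end{coro}
\begin{proof}
For a small context $Z$, the algebra $FZ$ is $\kappa$-presentable. So the algebras satisfying an $\ce$-equation $FZ\to Q$ are closed under $\kappa$-filtered colimits. Now (1) follows from \ref{nec}, \ref{C}(2) and \ref{quot}. In (2), necessity is (1) for the identity monad. Conversely, if $Z$ is the object which the condition provides for $V=UA$, then $\sigma(A)\subseteq\sigma(FZ)\subseteq\sigma(A)$.
\end{proof}

Let $\kappa=\omega$. A category satisfies the \emph{ascending chain condition} of \cite{K1} if it has no sequence $V_0\to V_1\to\cdots$ such that no $V_{n+1}$ has a morphism to $V_n$. For the condition in \ref{elim}(2), it suffices that the finitely presentable objects satisfy it. Indeed, those having a morphism to $V$ are closed under finite coproducts, so a maximal one is greatest. The first two examples below show that both of these weakenings of Kawase's hypothesis are strict.

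\begin{exams}\label{ex-noeth}
(1) Let $\ck$ be the locally finitely presentable category of posets with an automorphism $s$ such that $x\leq sx$ for all $x$. Its free object on one generator is $\mathbb Z$. A non-empty finitely presentable object $G$ is given by generators $x_1,\dots,x_n$ and finitely many inequalities $s^kx_i\leq x_j$. View such an inequality as an edge from $i$ to $j$ of weight $k\in\mathbb Z$. If some cycle has positive weight, then $s$ has a fixed point in $G$, and there are morphisms $1\to G\to1$. Otherwise, sending $x_j$ to the greatest weight of a (possibly empty) path ending in $j$ gives a morphism $G\to\mathbb Z$, and there is also a morphism $\mathbb Z\to G$. So, up to the existence of morphisms in both directions, the only finitely presentable objects are $\emptyset$, $\mathbb Z$ and $1$. Hence filtered colimit elimination holds for all finitary monads on $\ck$.

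On the other hand, for an ordinal $\alpha$, order $\alpha\times\mathbb Z$ lexicographically and put $s(\gamma,k)=(\gamma,k+1)$. Morphisms preserve the relation ``$s^nx\leq y$ for all $n$'', which says here that $x$ has a smaller first coordinate than $y$. Thus a morphism $\alpha\times\mathbb Z\to\beta\times\mathbb Z$ exists iff $\alpha\leq\beta$, and $\ck$ has strictly ascending chains of every length.

(2) Let an object of $\ck$ consist of an ordinal $n\leq\omega$ and pointed sets $V_i$, $i<\omega$, such that $V_i$ is a singleton for $i<n$. Morphisms $(n,V_i)\to(n',V'_i)$ are sequences of pointed maps if $n\leq n'$, and there are none otherwise. This is the category of models of a finitary many-sorted Horn theory, with propositional constants expressing $i<n$. So it is locally finitely presentable. For $n<\omega$, the objects $G_n=(n,1,1,\dots)$ are finitely presentable and form a strictly ascending chain. However, each non-terminal object has $n<\omega$, and thus it has morphisms to and from $G_n$. So filtered colimit elimination holds again.

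(3) Over $\Set^{\mathbb N}$, with $\kappa=\omega$, the answer depends on the theory. The theory with one unary operation from the sort $n$ to the sort $n+1$ for each $n$ is noetherian: take one variable of the least inhabited sort. If the operations go from $n+1$ to $n$, it is not noetherian, because finitely many variables inhabit only finitely many sorts.

(4) Let $\cv$ consist of sets with a binary relation. In $X\otimes Y$, two pairs are related if they are related in one coordinate and equal in the other. The unit is a point with the empty relation, and we are in the enriched setting for any $\lambda=\mu$. The identity monad satisfies (a) and (c) of the Introduction, but it is not noetherian. Indeed, a $\mu$-generated object with a morphism to $(\mu,<)$ has one to some $(\beta,<)$ with $\beta<\mu$, so it receives none from $(\beta+1,<)$.
\end{exams}

\section{Weakly discrete monads}
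From now on, subalgebras are given by arbitrary monomorphisms.

A \emph{discrete signature} is a set $\Sigma$ of symbols $o$, each having an input arity $S_o\in\cd$ and an output arity $G_o\in\ca$. A \emph{$\Sigma$-algebra} is a $T$-algebra $A$ together with mappings
$$
o:\ck(S_o,UA)\to\ck(G_o,UA),\qquad o\in\Sigma.
$$
A $\Sigma$-homomorphism is a homomorphism commuting with these mappings. A symbol with input arity $0$ is a \emph{constant}. We also allow a context as an output arity, meaning one symbol for each of its clusters.

Let $\nu$ be a regular cardinal such that $T$ is $\nu$-ary and all objects of $\ca\cup\cd$ are $\nu$-presentable. The category of $\Sigma$-algebras is accessible, being an inserter \cite[2.72]{AR}. Its forgetful functor to $\ck$ creates limits, $\nu$-filtered colimits and coequalizers of split pairs. Hence it is the category of algebras of a $\nu$-ary monad $T_\Sigma$, which we call an \emph{expansion} of $T$. We write $F_\Sigma$ for the free algebra functor. The monad $T$ is its own expansion, with $\Sigma=\emptyset$.

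\begin{defi}
The monad $T$ is \emph{weakly discrete} if each regular epimorphism $C\to D$ in $\Alg(T)$ with $D$ non-trivial and $\sigma(C)=\sigma(D)$ is surjective.
\end{defi}

Discrete theories are weakly discrete by \ref{settings}(1). The first half of the next proof is the classical kernel argument, in the form of \cite[5.11]{R} (see also \cite{RT}). The main point is the converse.

\begin{theo}\label{clustered}
All expansions of $T$ have the clustered Birkhoff property if and only if $T$ is weakly discrete.
\end{theo}
\begin{proof}
I. Sufficiency: Let $\cl$ be a Birkhoff subcategory of $\Alg(T_\Sigma)$, and let $A$ satisfy all equations valid in $\cl$. We show that $A\in\cl$, and we may assume that $A$ is non-trivial. Take a context $X$, a pure $\Sigma$-homomorphism $\eps:F_\Sigma X\to A$ and the reflection $\rho:F_\Sigma X\to B$ to $\cl$. The kernel pair $k_1,k_2$ of $\rho$ is an equation valid in $\cl$, so $\eps k_1=\eps k_2$.

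Let $e:F_\Sigma X\to Q$ be the coequalizer of $k_1,k_2$ in $\Alg(T)$, and write $\rho=me$ and $\eps=ne$. Since $n$ is pure, $Q$ is non-trivial and $\sigma(Q)=\sigma(A)=\sigma(F_\Sigma X)$. Thus $e$ is surjective. If $S\in\cd$ and $s,s':S\to T_\Sigma X$ satisfy $mes=mes'$, then $(s,s')$ factorizes through $(k_1,k_2)$, whence $es=es'$. As $e$ is surjective and $\cd$ is a generator, $m$ is a monomorphism.

For $o\in\Sigma$ and $s:S_o\to T_\Sigma X$, put $o(es)=e\,o(s)$. This defines $o$ on all of $\ck(S_o,UQ)$. It does not depend on the choice of $s$, because $me\,o(s)=o(mes)$. Now $Q$ is a $\Sigma$-algebra, and $m$ and $n$ are $\Sigma$-homomorphisms. Hence $Q\in\cl$ and $A\in\cl$.

II. Necessity: Suppose that $e:C\to D$ is a regular epimorphism with $D$ non-trivial and $\sigma(C)=\sigma(D)$, and that $t:S\to UD$ with $S\in\cd$ does not factorize through $e$. After composing $e$ with $\eps_C$, we may assume that $C=FX$ for a context $X$, with $e$ now being a strong epimorphism. Choose $G\in\ca$ and distinct $d_0,d_1:G\to UD$. Since the supports agree, there is $w:G\to UC$.

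Let $\Sigma$ consist of a constant $y$ of output arity $X$, a constant $c$ of output arity $G$, and a symbol $a$ of input arity $S$ and output arity $G$. In a $\Sigma$-algebra $A$, we view $y$ as a homomorphism $C\to A$. Let $\cl$ consist of those $A$ which admit a homomorphism $\bar y:D\to A$, necessarily unique, such that
$$
y=\bar ye\quad\text{and}\quad a(\bar yt)=c.
$$
Then $\cl$ is closed under products, and under subalgebras because $e$ is a strong epimorphism. It also contains the codomain of any $\Sigma$-homomorphism with domain in $\cl$. So it is a Birkhoff subcategory.

We define three $\Sigma$-algebras.
\begin{itemize}
\item $B$ is $D$ with $y=e$, $c=d_0$ and $a(s)=d_1$ for all $s$.
\item $P$ is $C\times D$ with $y=\langle\id,e\rangle$, $c=\langle w,d_0\rangle$ and $a(s)=\langle w,d_1\rangle$ for all $s$.
\item $A$ is $D\times D$ with $y=\langle e,e\rangle$, $c=\langle ew,d_0\rangle$ and
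$$
a\langle s,s'\rangle=
\begin{cases}
\langle ew,d_0\rangle&\text{if } s=t,\\
\langle ew,d_1\rangle&\text{otherwise.}
\end{cases}
$$
\end{itemize}
Then $B\notin\cl$, while $A\in\cl$ with $\bar y$ the diagonal. The projection $\pi:P\to B$ is a $\Sigma$-homomorphism. So is $e\times\id:P\to A$, because $t$ does not factorize through $e$.

Let $p=q$ be an equation in a context $Z$ which is valid in $\cl$, and let $h:Z\to UB$. Since $\sigma(C)=\sigma(D)$, there is $k:Z\to UC$. The values of $p$ and $q$ in $P$ at $\langle k,h\rangle$ are merged by $e\times\id$, because $A\in\cl$. In $\ck$, the morphism $\pi$ factorizes through $e\times\id$. So $\pi$ merges these values too, which means that $p[h]=q[h]$. Thus $B$ satisfies all equations valid in $\cl$, and $\cl$ is not given by equations.
\end{proof}

Over $\Pos$, this gives a converse to \cite[Theorem 5.11]{R} and adds an equivalent condition to \cite[Theorem 4.5]{R}.

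\begin{theo}\label{pos}
The following conditions are equivalent for a $\lambda$-ary enriched theory over $\Pos$:
\begin{enumerate}
\item it is discrete,
\item its monad $T$ is weakly discrete, and
\item all expansions of $T$ have the clustered Birkhoff property.
\end{enumerate}
\end{theo}
\begin{proof}
Only (2)$\to$(1) remains to be proved. Let $X$ be a poset and let $\delta:X_0\to X$ be the identity map from its underlying discrete poset. Since $\delta$ factorizes through each surjection onto $X$, it suffices to show that $T\delta$ is surjective. We may assume that $X\neq\emptyset$.

Let $X'=\{(x,y)\mid x\leq y\}\subseteq X\times X$, with the diagonal $\Delta:X\to X'$ and the projections $r_0,r_1:X'\to X$. Put
$$
Y_z=\{(x,y)\in X'\mid x\leq z\leq y\},\qquad Y=\coprod_{z\in X}Y_z,
$$
and let $e:Y\to X'$ be induced by the inclusions. It is surjective. An inequality $(x,y)\leq(x',y')$ in $X'$ is composed of $(x,y)\leq(x,y')$ in $Y_x$ and $(x,y')\leq(x',y')$ in $Y_{y'}$. Hence $e$ is a regular epimorphism, and so is $Fe$. Both $FY$ and $FX'$ are non-empty and thus have support $\ca$. Therefore $Te$ is surjective, by (2) if $FX'$ is non-trivial and evidently otherwise.

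Let $s:Y\to X$ take the value $z$ on $Y_z$. Then $s$ factorizes through $\delta$, and $r_0e\leq s\leq r_1e$. Given $t\in TX$, choose $t'\in TY$ with $Te(t')=T\Delta(t)$. Since $T$ is enriched,
$$
t=T(r_0e)(t')\leq Ts(t')\leq T(r_1e)(t')=t.
$$
So $t=Ts(t')$ lies in the image of $T\delta$.
\end{proof}

\begin{exam}\label{met}
Over $\Met$, a weakly discrete enriched theory need not be discrete. Consider metric spaces $A$ with a nonexpanding operation $m:A\times A\to A$ and a nonexpanding operation $h$, defined on the subspace of $A\times A$ consisting of the pairs at finite distance, such that
$$
h(x,z)=m(h(x,y),h(y,z))
$$
whenever the right side is defined. The operation $h$ amounts to a compatible family of operations whose arities are the two-point spaces with distances $1,2,\dots$. So these are the algebras of an $\aleph_1$-ary enriched theory (see \cite{RT}), and $U$ preserves directed colimits of isometries.

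Let $f:A\to B$ be a homomorphism. Let $\sim$ be the equivalence relation on the set $f(A)$ generated by the pairs $(fx,fy)$ with $d(x,y)<\infty$. Give $f(A)$ the distance of $B$ on equivalent pairs and the distance $\infty$ on the others. The set $f(A)$ is closed under $m$, and $m$ preserves $\sim$. Let $u\sim v$ be witnessed by a chain $u=u_0,\dots,u_n=v$ of generating pairs, $n\geq1$. Each $h(u_{i-1},u_i)$ lies in $f(A)$ and is equivalent to both $h(u_{i-1},u_{i-1})$ and $h(u_i,u_i)$. Now $h(u,v)$ is an iterated $m$-product of these elements, and $h(u,u)$ is idempotent for $m$. So $h(u,v)\in f(A)$ and $h(u,v)\sim h(u,u)\sim h(v,v)$. Consequently, $m$ and $h$ are nonexpanding on $f(A)$, and $f$ is a surjective homomorphism followed by a monomorphism. Thus all regular epimorphisms are surjective.

Take $\mathbb Z$ with all non-zero distances $1$, $m(x,y)=x+y$ and $h(x,y)=y-x$. Then $\mathbb N$, with all non-zero distances $\infty$, is a subalgebra. Its isometric image in $\mathbb Z$ is not closed under $h$. So the factorization system does not lift to algebras, and the theory is not discrete.
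\end{exam}

Although \ref{clustered} uses ordinary expansions, Birkhoff's theorem can fail for enriched theories too.

\begin{exam}\label{fail}
Let $\cv$ be $\Pos$ or $\Met$. Let $C$ be the coproduct of $\{0,1\}$ and $\{1',2\}$, taken as two-element chains or as spaces with distance $1$. Let $e:C\to D$ be the regular quotient merging $1$ and $1'$, and let $t:S\to D$ be the embedding of $\{0,2\}$. Then $t$ does not factorize through $e$.

Consider the enriched theory with a constant $y:C\to A$, two operations $a,b:[S,A]\to A$ and no equations. It satisfies (b) and (c) for $\mu=\omega$. As in \ref{clustered}, the algebras in which $y=\bar ye$ and $a(\bar yt)=b(\bar yt)$ for some $\bar y$ form a Birkhoff subcategory $\cl$. It does not contain the algebra $B=D+\{\alpha\}+\{\beta\}$, where $y$ is given by $e$ and $a,b$ are constant with values $\alpha,\beta$.

For $W=C,D$, put
$$
W^\ast=W+B+[S,W]+[S,W],
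$$
and let $\pi:W^\ast\to W$ be the retraction sending the last three summands to the point $0$. Let $y$ be the evident morphism to the first summand. Let $a(s)$ and $b(s)$ be the copies of $\pi s$ in the third and the fourth summand. Then $e$ induces a homomorphism $e^\ast:C^\ast\to D^\ast$. There is also a homomorphism $g:C^\ast\to B$ with components $e,\id,\alpha,\beta$, whose underlying map factorizes through $e^\ast$.

Gluing the two copies of $t$ in $D^\ast$ merges no other points and yields an algebra $A\in\cl$. These copies are not in the image of $e^\ast$, so points merged by $C^\ast\to A$ are merged by $g$. Each assignment in $B$ lifts along $g$. Hence $B$ satisfies all equations which hold in $A$, whatever their arities are. Thus discreteness cannot simply be dropped from \cite[Theorems 5.11 and 5.15]{R}.
\end{exam}

\section{The Birkhoff property}
Let $X=\coprod_{i\in M}X_i$ be a coproduct of contexts. A term $t:S\to TX$ \emph{depends only on} $N\subseteq M$ if $t[h]=t[h']$ for all algebras $A$ and all $h,h':X\to UA$ which agree on $X_N$.

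\begin{defi}\label{ess}
The monad $T$ is \emph{essentially $\kappa$-ary} if the following holds for each coproduct $X=\coprod_{i\in M}X_i$ of small contexts with $FX$ non-trivial and each term $t:S\to TX$ with $S\in\cd$. There are $N\subseteq M$ and a small context $Z$ such that
\begin{enumerate}
\item $t$ depends only on $N$, and
\item $FX+FX_N$ is a retract of $FX+FZ$ in the category of algebras under $FX$.
\end{enumerate}
\end{defi}

So a term may depend on many variables, provided that these can be coded, with parameters from $FX$, by a small context. If $|N|<\kappa$, then (2) holds with $Z=X_N$.

\begin{lemma}\label{few}
Assume that $\ck(S,T-)$ preserves $\kappa$-directed colimits of split monomorphisms. Then each term $t:S\to T(\coprod_{i\in M}X_i)$ depends only on some $N$ with $|N|<\kappa$.
\end{lemma}
\begin{proof}
Put $X=\coprod X_i$. Then $X+X$ is the $\kappa$-directed colimit of the objects $X_N+X$, $|N|<\kappa$, and the connecting morphisms split. So the first copy of $t$ in $T(X+X)$ factorizes through some $T(X_N+X)$. If $h$ and $h'$ agree on $X_N$, then $(h,h)$ and $(h',h)$ agree on $X_N+X$. Hence $t[h]=t[h']$.
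\end{proof}

Thus $T$ is essentially $\kappa$-ary in the presentable setting. The same is true in the enriched setting if (c) holds and $I$ is $\mu$-generated.

\begin{theo}\label{main}
Under Assumption \ref{ass} alone, the following conditions are equivalent:
\begin{enumerate}
\item all expansions of $T$ have the Birkhoff property, and
\item $T$ is weakly discrete, noetherian and essentially $\kappa$-ary.
\end{enumerate}
\end{theo}
\begin{proof}
I. (1)$\to$(2): By \ref{nec} and \ref{clustered}, $T$ is noetherian and weakly discrete. Let $X=\coprod_{i\in M}X_i$ and $t:S\to TX$ be as in \ref{ess}. For a morphism $x$ with domain $X$, we write $x_i$ for its restriction to $X_i$.

Put $C=FX+FX$ and let $u,v:X\to UC$ be the two canonical assignments. For $N\subseteq M$, let $t_N:S\to UC$ be the value of $t$ at the assignment with components $u_i$ for $i\in N$ and $v_i$ for $i\notin N$. Then
\begin{equation}\label{dep}
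t_N=t_M\quad\text{iff}\quad t\text{ depends only on }N.
\end{equation}
Indeed, if $h,h':X\to UA$ agree on $X_N$, then $(h,h'):C\to A$ sends $t_M$ to $t[h]$ and $t_N$ to $t[h']$. The other implication is clear.

Since $FX$ is a retract of $C$, there are $G\in\ca$ and distinct $c_0,c_1:G\to UC$. Choose epimorphisms $d_i:S_i\to X_i$ with $S_i\in\cd$. Let $\Sigma$ consist of symbols $f_i$ of input arity $S_i$ and output arity $X_i$ for $i\in M$, a symbol $a$ of input arity $S$ and output arity $G$, and a constant $c$ of output arity $G$. Let $\cl$ be the Birkhoff subcategory of $\Alg(T_\Sigma)$ given by the equation
\begin{equation}\label{test}
a\bigl(t[(f_i(x_id_i))_{i\in M}]\bigr)=c
\end{equation}
in the context $X$, where $x$ stands for an assignment.

Put $B=C+FX$ and let $w:X\to UB$ be the canonical assignment to the last summand. The injection $C\to B$ is a split monomorphism. For a context $Z$ and $h:Z\to UB$, put $P_h=C+FZ$. Let $j:C\to P_h$ be the injection, and let $g:P_h\to B$ be the homomorphism under $C$ given by $h$. Then $gj$ and $j$ are monomorphisms. We make $P_h$ a $\Sigma$-algebra by putting $c=jc_0$ and
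$$
f_i(s)=\begin{cases}ju_i&\text{if } gs=w_id_i,\\ jv_i&\text{otherwise,}\end{cases}
\qquad
a(s)=\begin{cases}jc_1&\text{if } gs=gjt_M,\\ jc_0&\text{otherwise.}\end{cases}
$$
In particular, $B=P_w$ is a $\Sigma$-algebra, and $g:P_h\to B$ is a $\Sigma$-homomorphism for each $h$.

For $x:X\to UP_h$, put $N(x)=\{i\in M\mid gx_i=w_i\}$. Since the $d_i$ are epimorphisms, the left side of \eqref{test} has the value $a(jt_{N(x)})$ at $x$. By \eqref{dep}, the equation \eqref{test} fails at $x$ iff $t$ depends only on $N(x)$. In particular, it fails in $B$ at $w$, and $B\notin\cl$.

Since $T_\Sigma$ has the Birkhoff property, some equation in a small context $Z$ is valid in $\cl$ and fails in $B$ at some $h:Z\to UB$. As $g$ sends the canonical assignment $Z\to UP_h$ to $h$, this equation fails in $P_h$. So $P_h\notin\cl$. Hence there is $x:X\to UP_h$ such that $t$ depends only on $N=N(x)$. Consider the homomorphisms under $C$
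$$
C+FX_N\longrightarrow C+FZ\xrightarrow{\ g\ }C+FX\longrightarrow C+FX_N.
$$
The first one is given by the $x_i$, $i\in N$. The last one is the identity on $X_N$ and is given by $u_i$ for $i\notin N$. By the definition of $N(x)$, the composite is the identity. Pushing out along the codiagonal $C\to FX$, we get \ref{ess}(2).

II. (2)$\to$(1): Let $\Sigma$ be a discrete signature. By \ref{clustered}, each Birkhoff subcategory of $\Alg(T_\Sigma)$ is given by equations $p=q$ where $p,q:S\to T_\Sigma X$, $S\in\cd$ and $X=\coprod_{i\in M}G_i$ is a context. Let such an equation fail in a $\Sigma$-algebra $A$. It suffices to find a consequence of it which has a small context and also fails in $A$.

The algebra $A$ is non-trivial, so there is a small context $Z_0$ with $\sigma(FZ_0)=\sigma(A)$. By adding to $Z_0$ two copies of an arity which has two distinct morphisms to $UA$, we may assume that $FZ_0$ is non-trivial. The equation $p=q$, read in the context $X+Z_0$, is a consequence of the original one and still fails in $A$. So we may assume that $Z_0=X_{N_0}$ for some $N_0\subseteq M$. Since $X$ has an assignment in $A$,
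\begin{equation}\label{supp}
\sigma(F_\Sigma X)=\sigma(FX)=\sigma(FZ_0).
\end{equation}

We call a set $N$ \emph{good} if $N_0\subseteq N\subseteq M$ and $FX_N$ is a retract of $FZ$ for a small context $Z$. We call $Z$ a \emph{code} of $N$. A code has a morphism to $TX$, so its clusters lie in $\sigma(FZ_0)$. Let $N_k$, $k\in J$, be good sets with codes $Z_k$, and put $N=N_0\cup\bigcup_{k\in J}N_k$. Then $X_N$ is a subcoproduct of $Z_0+\coprod_kX_{N_k}$ containing $Z_0$. By \ref{basic}(4), $FX_N$ is a retract of $FZ_0+\coprod_kFX_{N_k}$. Hence
\begin{equation}\label{union}
FX_N\ \text{ is a retract of }\ F\Bigl(Z_0+\coprod_{k\in J}Z_k\Bigr).
\end{equation}
In particular, the union of two good sets is good.

We will show in III that each $T_\Sigma$-term $S\to T_\Sigma X$ with $S\in\cd$ depends only on a good set. Granting this, $p$ and $q$ depend only on a common good set $N$, with a code $Z$. The morphism $FX_N\to FX$ splits and $FX_N$ is a retract of $FZ$. So there are homomorphisms $v:FX\to FZ$ and $r:FZ\to FX$ such that $rv$ agrees with the identity on $X_N$. Let $\bar v:F_\Sigma X\to F_\Sigma Z$ be the $\Sigma$-homomorphism induced by $v$. The equation $\bar vp=\bar vq$ has the small context $Z$ and is a consequence of $p=q$. For each $h:X\to UA$,
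$$
(\bar vp)[hr]=p[hrv]=p[h],
$$
and likewise for $q$. Hence $\bar vp=\bar vq$ fails in $A$.

III. We keep the notation of II. Let $\nu$ be a regular cardinal such that $T$ is $\nu$-ary and the objects of $\cd$ are $\nu$-presentable. We define an increasing chain of contexts $X^\alpha$, $\alpha\leq\nu$, with compatible $T$-homomorphisms $g_\alpha:FX^\alpha\to F_\Sigma X$. Put $X^0=X$, with the canonical $g_0$, and take unions at limit steps. The context $X^{\alpha+1}$ arises from $X^\alpha$ by adding a new cluster $G_o$ for each pair $(o,s)$ with $o\in\Sigma$ and $s:S_o\to TX^\alpha$. On this cluster, $g_{\alpha+1}$ is $o(g_\alpha s)$.

Each $s:S_o\to TX^\nu$ comes from some $s':S_o\to TX^\alpha$ with $\alpha<\nu$. Choose one, and let $o(s):G_o\to TX^\nu$ be given by the cluster indexed by $(o,s')$. This makes $FX^\nu$ a $\Sigma$-algebra and $g_\nu$ a $\Sigma$-homomorphism. The $\Sigma$-homomorphism extending $X\to TX^\nu$ is a section of $g_\nu$. Therefore each morphism $S\to T_\Sigma X$ with $S\in\cd$ has the form $g_\alpha t$, where $\alpha<\nu$ and $t:S\to TX^\alpha$. We prove by induction on $\alpha$ that all these terms depend only on good sets.

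Write $X^\alpha=\coprod_{k\in M^\alpha}G_k$, and let $\gamma_k:G_k\to T_\Sigma X$ be the restrictions of $g_\alpha$. Each $\gamma_k$ depends only on a good set $N_k$. For $k\in M$, take $N_0\cup\{k\}$. Otherwise $\gamma_k=o(g_\beta s)$ with $\beta<\alpha$, and we take the good set which the induction hypothesis provides for $g_\beta s$. Let $Z_k$ be a code of $N_k$, and consider the coproduct of small contexts
$$
Y=\coprod_{k\in M^\alpha}(G_k+Z_k).
$$
It contains $Z_0$, and all its clusters lie in $\sigma(FZ_0)$ by \eqref{supp}. So $FZ_0$ is a retract of $FY$, and $FY$ is non-trivial.

Let $t':S\to TY$ be the term $t$ read in the larger context $Y$. By \ref{ess}, there are $J\subseteq M^\alpha$ and a small context $Z$ such that $t'$ depends only on $J$ and $FY+FY_J$ is a retract of $FY+FZ$ under $FY$. Pushing out along the retraction $FY\to FZ_0$, we see that $F(Z_0+Y_J)$ is a retract of $F(Z_0+Z)$. By \ref{basic}(4), so is $F(Z_0+\coprod_{k\in J}Z_k)$. Thus $N=N_0\cup\bigcup_{k\in J}N_k$ is good by \eqref{union}.

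Let $B$ be a $\Sigma$-algebra and let $h,h':X\to UB$ agree on $X_N$. Then $\gamma_k[h]=\gamma_k[h']$ for $k\in J$. Since each $Z_k$ has a morphism to $TX$, we can choose morphisms $z_k:Z_k\to UB$. The two assignments $Y\to UB$ with components $(\gamma_k[h],z_k)$ and $(\gamma_k[h'],z_k)$ agree on $Y_J$. The values of $t'$ at them are $(g_\alpha t)[h]$ and $(g_\alpha t)[h']$, which are therefore equal. So $g_\alpha t$ depends only on $N$.
\end{proof}

For a single theory, we get the following sharp form of \cite[Theorem 5.15]{R}.

\begin{coro}\label{single}
In the enriched setting, let $U$ preserve $\mu$-directed colimits of injections. Then $T$ has the Birkhoff property if and only if it is noetherian and has the clustered Birkhoff property.

In particular, let the theory be discrete, or only weakly discrete. Then its $\mu$-Birkhoff subcategories are precisely the classes given by equations $p,q:FY\to FX$ with $X$ and $Y$ $\mu$-generated if and only if $T$ is noetherian.
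\end{coro}
\begin{proof}
Necessity follows from \ref{nec}. For sufficiency, we use part II of the proof of \ref{main} with $\Sigma=\emptyset$, starting from equations with $S\in\ca$. Part III is replaced by \ref{few}, because each $N\supseteq N_0$ with $|N|<\mu$ is good. The second statement follows from the first one and \ref{clustered}.
\end{proof}

For instance, the non-discrete theory from \ref{met} has the Birkhoff property for $\mu=\omega$.

\begin{coro}\label{bases}
In the presentable setting, all $\kappa$-ary monads on $\ck$ have the Birkhoff property if and only if the identity monad is noetherian and weakly discrete.
\end{coro}
\begin{proof}
Necessity follows from \ref{main}, because the expansions of the identity monad are $\kappa$-ary. Conversely, a $\kappa$-ary monad $T$ is noetherian by the proof of \ref{elim}(2), and essentially $\kappa$-ary by \ref{few}. It remains to show that it is weakly discrete. Note that surjective means pure here.

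Let $e:C\to D$ be a regular epimorphism in $\Alg(T)$ with $D$ non-trivial and $\sigma(C)=\sigma(D)$. Write $e=mq$ in $\ck$, where $q:UC\to Q$ is the coequalizer of the kernel pair of $e$. Then
$$
X_D+q:X_D+UC\to X_D+Q
$$
is a regular epimorphism between objects with support $\sigma(D)$. Its codomain is non-trivial because it has a pure morphism to $UD$. Hence $X_D+q$ is pure. Any morphism $X_D\to UC$ exhibits $q$ as a retract of $X_D+q$, so $q$ is pure. As in part I of the proof of \ref{clustered}, $m$ is a monomorphism.

Each $G\to TQ$ with $G\in\ca$ factorizes through $Tz$ for some $z:G'\to Q$ with $G'\in\ca$, and $z$ factorizes through $q$. So $Tq$ is pure, hence a strong epimorphism. The diagonal property now makes $Q$ a subalgebra of $D$ through which $e$ factorizes. Thus $m$ is invertible and $e$ is pure.
\end{proof}

For modules over a ring and $\kappa=\omega$, the condition says that all epimorphisms are pure. So all finitary monads have the Birkhoff property precisely when the ring is von Neumann regular.

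\begin{exams}\label{last}
Let $\ck=\Set$ and $\kappa=\omega$, and let $\ca=\cd$ consist of the finite cardinals. Every accessible monad is weakly discrete and noetherian.

(1) Let the algebras of $T$ be sets $A$ with a bijection $A^\omega\to A$, the countable version of the algebras of J\'onsson and Tarski \cite{JT}. This operation depends on all its variables, so (c) fails by \ref{few}. But each term depends only on countably many variables, and $F\omega\cong F1$. Hence $T$ is essentially $\omega$-ary, and all its expansions have the Birkhoff property.

(2) Let $T$ be the monad of countable subsets, whose algebras are posets with countable joins. The term $\bigvee_{n<\omega}x_n$ depends on all its variables. Pushing \ref{ess}(2) out along $F\omega\to F0$ would make $F\omega$ a retract of a finite algebra. So $T$ is not essentially $\omega$-ary. Yet $T$ itself has the Birkhoff property, because any equation between two distinct joins is equivalent to $x=0$. Thus the expansions are needed in \ref{main}.

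Together with \ref{ex-noeth}(4) and \ref{fail}, this shows that none of the three conditions in \ref{main} follows from the other two.
\end{exams}

\begin{rem}
Theorem \ref{main} also determines how many clusters are needed in \cite[Theorem 5.11]{R}. In the enriched setting, keep $\ca$ but take any regular $\kappa\geq\lambda$ and $\cd=\{n\cdot I\mid n<\kappa\}$. Then $T$ is essentially $\kappa$-ary by \ref{few}. So, for a discrete theory, equations with less than $\kappa$ clusters define all $\mu$-Birkhoff subcategories if and only if $T$ is noetherian for this $\kappa$. This is always the case when $\kappa>|\ca|$.
\end{rem}

\end{document}
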